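\documentclass[english]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{babel}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\re}{Re}

\title{Hilbert polynomials of K\"ahler--Einstein Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the roots of the anticanonical Hilbert polynomials of K\"ahler--Einstein Fano manifolds are dense in the complex plane. This gives a negative answer to Golyshev's question whether Yau's theorem can confine them to the canonical strip. If Gorenstein terminal singularities are allowed, density holds already in Picard number one, and the roots first leave the strip in dimension four.
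\end{abstract}

\maketitle

\section{Introduction}

The coefficients of the Hilbert polynomial $P_X(t)=\chi(X,-tK_X)$ of a Fano manifold are Chern numbers, so one may hope that a K\"ahler--Einstein metric restricts the position of its roots. We show that there is no such restriction that is independent of the dimension:

\begin{theorem} \label{theoremmain}
Let $U \subset \C$ be a non-empty open set.
\begin{enumerate}
\item There exists a Fano manifold $X$ with a K\"ahler--Einstein metric such that $P_X$ has a root in $U$.
\item There exists a $\Q$-factorial Fano variety $X$ of Picard number one, with Gorenstein terminal singularities and a K\"ahler--Einstein metric, such that $P_X$ has a root in $U$.
\end{enumerate}
\end{theorem}

Following Golyshev \cite{Gol09}, one says that $X$ satisfies the \emph{canonical strip hypothesis} if every root of $P_X$ lies in the strip $-1<\re t<0$. By the Routh--Hurwitz criterion this amounts to a system of polynomial inequalities between Chern numbers. Golyshev verified the hypothesis up to dimension three and asked about the next dimensions:

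\begin{problem} \cite[Sect.~2.4, Problem C]{Gol09} \label{problemgolyshev}
In dimension at least four, can these inequalities be deduced from Yau's theorem, or from a hierarchy of enhancements of it?
\end{problem}

By Theorem \ref{theoremmain} the answer is negative, and it stays negative if the strip is replaced by any subset of $\C$ that is not dense: no inequalities that are valid for all K\"ahler--Einstein Fano manifolds can keep the roots in such a set.

Golyshev also proposed that the roots lie in the strip $0<\re t<1$ for a canonically polarised manifold, and on the imaginary axis for an anticanonical divisor in a Fano manifold. Our construction covers these two signs of the Ricci curvature as well:

\begin{corollary} \label{corollarymain}
Let $U \subset \C$ be a non-empty open set. There exists a projective manifold $D$ with ample canonical divisor such that $\chi(D,tK_D)$ has a root in $U$. There also exists a smooth anticanonical divisor $D$ in a K\"ahler--Einstein Fano manifold $Z$ such that $\chi(D,-tK_Z|_D)$ has a root in $U$.
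\end{corollary}

The hypothesis was proved by Manivel \cite{Man09} for complete intersections in rational homogeneous spaces. Belmans, Galkin and Mukhopadhyay \cite{BGM18} showed that it fails for the moduli space of rank two bundles with fixed odd determinant on a curve of large genus, and they gave related Calabi--Yau examples. We do not know whether these moduli spaces are K\"ahler--Einstein. If $X$ is toric, then $P_X$ is the Ehrhart polynomial of a reflexive polytope. For singular toric $X$, roots outside the strip appear in \cite{HK10, OS11, HHK15}. The smooth reflexive polytopes with a negative Ehrhart coefficient from \cite{CLNP18} also have such roots. These papers do not address Problem \ref{problemgolyshev}.

Our proof combines an asymptotic formula for a triple convolution with two operations that preserve the K\"ahler--Einstein property, namely suitable double covers and symmetric powers. The formula is a relative of the convergence of Bernoulli polynomials to trigonometric functions \cite{Dil87}; Bernoulli polynomials were used in \cite{BDDPS05} to produce large real Ehrhart roots. The use of high powers in Corollary \ref{corollarytwoterms} goes back to Beraha, Kahane and Weiss \cite{BKW78} and to Sokal's density theorem for chromatic roots \cite{Sok04}.

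The varieties in Theorem \ref{theoremmain} have very large dimension. For the strip itself there are explicit examples, and in the terminal case the dimension is optimal:

\begin{proposition} \label{propositionmain}
The canonical strip hypothesis holds for all K\"ahler--Einstein Fano varieties of dimension $n$ with Gorenstein terminal singularities if and only if $n \leq 3$. For every $n \geq 17$ it fails for some smooth toric K\"ahler--Einstein Fano variety of dimension $n$.
\end{proposition}

We do not decide the hypothesis for smooth K\"ahler--Einstein Fano varieties of dimension $4 \leq n \leq 16$. Nor do we know whether density holds for smooth Fano varieties of Picard number one.

\section{Basic facts}

All varieties are complex and projective, and $\PP(E)$ denotes the bundle of one-dimensional quotients of $E$. Our terminology for singularities is that of \cite{Kol13}. If $X$ is a Fano variety of dimension $n$ with Gorenstein terminal singularities, then Kawamata--Viehweg vanishing and Serre duality give
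\begin{equation} \label{eq:serre}
P_X(t)=h^0(X,-tK_X) \quad \text{for } t \in \Z_{\geq 0}, \qquad P_X(-1-t)=(-1)^nP_X(t).
\end{equation}

A product of K\"ahler--Einstein Fano varieties is K\"ahler--Einstein. We need three more existence results.

\begin{enumerate}[(KE1)]
\item A Gorenstein toric Fano variety is K\"ahler--Einstein if the barycentre of its anticanonical polytope is the unique interior lattice point \cite{WZ04, BB13}. This is the case if some group of affine lattice symmetries of the polytope has only one fixed point.
\item Let $X \to Z$ be a Galois cover of degree $d$ between Fano manifolds, with ramification divisor numerically equivalent to $-\beta K_X$. If $Z$ is K\"ahler--Einstein and $\beta>d-1$, then $X$ is K\"ahler--Einstein (\cite{AGP06}, see also \cite{Der16}).
\item The quotient of a klt K\"ahler--Einstein Fano variety by a finite group acting freely in codimension one is K\"ahler--Einstein. Indeed the existence of the metric is equivalent to K-polystability \cite{LXZ22}, which descends to such quotients \cite{LZ22}.
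\end{enumerate}

Recall that a linear map of finite order with eigenvalues $e^{2\pi i r_j}$, $0 \leq r_j<1$, has \emph{age} $\sum r_j$.

\begin{lemma} \label{lemmaquotient}
Let $V$ be a K\"ahler--Einstein Fano variety with Gorenstein terminal singularities. Let $G$ be a finite group acting on $V$, and let $V' \to V$ be an equivariant resolution. Suppose that every $g \neq 1$
\begin{enumerate}[(a)]
\item has age $>1$ at each of its fixed points in $V'$, and
\item acts trivially on the fibre of $\omega_V$ at each of its fixed points in $V$.
\end{enumerate}
Then $V/G$ is a K\"ahler--Einstein Fano variety with Gorenstein terminal singularities. Moreover $P_{V/G}(t)=\dim H^0(V,-tK_V)^G$ for $t \in \Z_{\geq 0}$, and $\Cl(V/G)_\Q=\Cl(V)_\Q^G$.
\end{lemma}

\begin{proof}
By (a) the actions on $V'$ and $V$ are free in codimension one, and $V'/G$ is terminal by the Reid--Tai criterion \cite[Thm~3.21]{Kol13}. By (b) the line bundle $\omega_V$ descends, so $-K_{V/G}$ is Cartier and ample. The exceptional divisors of $V'/G \to V/G$ have the same discrepancies as those of $V' \to V$. These are positive, so $V/G$ is terminal. In particular it is Cohen--Macaulay, hence Gorenstein. The metric exists by (KE3), and the last two formulas follow by pulling back to $V$.
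\end{proof}

We now come to the asymptotic formula. For $f \in \C[u]$ set
\[
G_f(x)=f\Bigl(-\frac{d}{dx}\Bigr)\frac{1}{2\sinh(x/2)}, \qquad S_f(\tau)=\Res_{x=0}\, e^{\tau x}G_f(x)^3.
\]
Then $S_f(\tau)$ is a polynomial in $\tau$ and in the coefficients of $f$. We have $G_f(x)=e^{-x/2}g(e^{-x})$ with $g(q)=\sum_{s \geq 0}f(s+\frac12)q^s$. The function $g$ is rational, has no pole except $q=1$ and vanishes at infinity. Applying the residue theorem to $g(q)^3q^{-N-1}dq$ we get
\begin{equation} \label{eq:convolution}
S_f\bigl(N+\tfrac32\bigr)=\sum_{\substack{s_1+s_2+s_3=N \\ s_j \geq 0}} f\bigl(s_1+\tfrac12\bigr)f\bigl(s_2+\tfrac12\bigr)f\bigl(s_3+\tfrac12\bigr)
\end{equation}
for every integer $N \geq 0$. For even $k$ we define the real number
\[
C_k=12\,(k!)^3\binom{3k+1}{k}(2\pi i)^{-3k-2}.
\]
By Stirling's formula $\log|C_k|=3k\log k+O(k)$.

\begin{proposition} \label{propositionlimit}
Let $k$ tend to infinity through a sequence of even integers. Let $f_k(u)=\prod_{l=1}^k(u+c_{k,l})$, where the $c_{k,l}$ are complex numbers with $|c_{k,l}| \leq M$ for a fixed $M$. Suppose that $\frac1k\sum_l c_{k,l} \to c$, and let $\tau_k \to \tau$ be a convergent sequence in $\C$. Then
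\[
\frac{S_{f_k}(\tau_k)}{C_k} \longrightarrow \cos(\pi\tau)\cos\Bigl(\frac{\pi\tau}{3}+2\pi c\Bigr).
\]
\end{proposition}

\begin{proof}
Write $f_k=\sum_{j=0}^k a_ju^{k-j}$. Then
\[
f_k\Bigl(-\frac{d}{dy}\Bigr)\frac1y=\frac{k!}{y^{k+1}}E_k(y), \qquad \text{where} \quad E_k(y)=\sum_{j=0}^k\frac{a_j}{\binom kj}\frac{y^j}{j!}.
\]
The number $a_j/\binom kj$ is the average of $c_{k,l_1}\cdots c_{k,l_j}$ over all $j$-tuples of distinct indices. Thus it is bounded by $M^j$. For fixed $j$ the proportion of $j$-tuples with a repeated index tends to zero, so this average converges to $c^j$. Hence $E_k(y) \to e^{cy}$ locally uniformly on $\C$.

We have
\[
\frac{1}{2\sinh(x/2)}=\frac1x-\frac{1}{x-2\pi i}-\frac{1}{x+2\pi i}+h(x)
\]
with $h$ holomorphic for $|x|<4\pi$. On the circle $|x|=\pi$, Cauchy's estimate gives $|h^{(j)}(x)| \leq C\,j!\,(2\pi)^{-j}$ for some constant $C$. Therefore
\[
\Bigl|f_k\Bigl(-\frac{d}{dx}\Bigr)h(x)\Bigr| \leq C\sum_{j=0}^k\binom kj M^j(k-j)!\,(2\pi)^{j-k} \leq Ce^{2\pi M}\,k!\,(2\pi)^{-k}.
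\]
So on this circle
\[
\frac{G_{f_k}}{k!}=T_0-T_1-T_{-1}+O\bigl((2\pi)^{-k}\bigr), \qquad \text{where} \quad T_m=\frac{E_k(x-2\pi im)}{(x-2\pi im)^{k+1}}.
\]

We compute $S_{f_k}(\tau_k)$ by integrating over $|x|=\pi$. There each $T_m$ is $O(\pi^{-k})$, and $T_1T_{-1}=O((3\pi^2)^{-k})$ because $|x^2+4\pi^2| \geq 3\pi^2$. Hence, when we expand the cube, all the terms containing $T_1T_{-1}$ or the remainder are $O((2\pi^3)^{-k})$. The terms $T_{\pm1}^3$ have no pole inside the circle. The residue of $e^{\tau_kx}T_0^3$ is $O((2\pi)^{-3k})$, as one sees on the circle $|x|=2\pi$. We are left with
\begin{equation} \label{eq:fourterms}
\frac{S_{f_k}(\tau_k)}{(k!)^3}=3\sum_{m=\pm1}\Res_{x=0}\,e^{\tau_kx}\bigl(T_0T_m^2-T_0^2T_m\bigr)+O\bigl((2\pi^3)^{-k}\bigr).
\end{equation}
Set $\beta_k=\binom{3k+1}{k}(2\pi i)^{-3k-2}$. Then $|\beta_k|^{1/k}$ tends to $\frac{27}{32\pi^3}>\frac{1}{2\pi^3}$, so the error term in \eqref{eq:fourterms} is $o(\beta_k)$.

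Fix $m=\pm1$ and set $\zeta=2\pi im$. Let $a,b \geq 1$ be integers with $a+b=3k+3$, and let $\varphi=\sum\varphi_lx^l$ be an entire function. The binomial series yields
\begin{equation} \label{eq:binomial}
\Res_{x=0}\frac{\varphi(x)}{x^a(x-\zeta)^b}=(-1)^b\zeta^{-3k-2}\sum_{l=0}^{a-1}\binom{3k+1-l}{b-1}\varphi_l\zeta^l.
\end{equation}
Since $k$ is even, we have $\zeta^{-3k-2}=(2\pi i)^{-3k-2}$.

For the term $T_0^2T_m$ we take $b=k+1$ and $\varphi=e^{\tau_kx}E_k(x)^2E_k(x-\zeta)$. These functions converge locally uniformly to $\psi(x)=e^{(\tau+3c)x-c\zeta}$. In particular $\varphi_l=O((4\pi)^{-l})$ uniformly in $k$. The quotient $\binom{3k+1-l}{k}/\binom{3k+1}{k}$ lies in $[0,1]$ and tends to $(2/3)^l$. By \eqref{eq:binomial} and dominated convergence,
\[
-\beta_k^{-1}\Res_{x=0}\,e^{\tau_kx}T_0^2T_m \longrightarrow \psi(2\zeta/3)=e^{\zeta(2\tau/3+c)}.
\]
For the term $T_0T_m^2$ we take $b=2k+2$. Now $\varphi$ converges to $e^{(\tau+3c)x-2c\zeta}$, while $\binom{3k+1-l}{2k+1}/\binom{3k+1}{k}$ lies in $[0,1]$ and tends to $(1/3)^l$. In the same way
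\[
\beta_k^{-1}\Res_{x=0}\,e^{\tau_kx}T_0T_m^2 \longrightarrow e^{\zeta(\tau/3-c)}.
\]
The sum of these four limits is
\[
2\cos\Bigl(\frac{4\pi\tau}{3}+2\pi c\Bigr)+2\cos\Bigl(\frac{2\pi\tau}{3}-2\pi c\Bigr)=4\cos(\pi\tau)\cos\Bigl(\frac{\pi\tau}{3}+2\pi c\Bigr).
\]
Since $C_k=12(k!)^3\beta_k$, the statement follows from \eqref{eq:fourterms}.
\end{proof}

For a Fano manifold $Z$ with $-K_Z=3A$ in the Picard group, we write $Q_Z(t)=\chi(Z,tA)=P_Z(t/3)$. This polynomial is multiplicative in products.

\begin{corollary} \label{corollarytoric}
Let $\alpha \geq 7\pi/3$ be a real number. There exists a sequence of toric K\"ahler--Einstein Fano manifolds $Y_k$, with $K_{Y_k}$ divisible by three, such that suitable non-zero real multiples of $Q_{Y_k}$ converge locally uniformly to
\[
F_\alpha(t)=\sin(\pi t)\cos\bigl(\alpha(t+\tfrac32)\bigr).
\]
\end{corollary}

\begin{proof}
Let $B=\prod_l\PP^{N_l}$ be of dimension $k=\sum N_l$, and let $L=\sO_B(1,\dots,1)$. Denote by $L_1,L_2,L_3$ the three pull-backs of $L$ to $B^3$, and set
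\begin{equation} \label{eq:bundle}
Y=\PP(L_1\oplus L_2\oplus L_3) \longrightarrow B^3.
\end{equation}
If $\xi$ is the tautological class and $h_{j,l}$ is the hyperplane class of $\PP^{N_l}$ in the $j$-th copy of $B$, then
\begin{equation} \label{eq:canonical}
-K_Y=3\xi+\sum_{j,l}N_lh_{j,l}.
\end{equation}
Since $\xi$ is nef and relatively ample, $Y$ is a toric Fano manifold. Its anticanonical polytope is given by
\[
s_j \geq 0, \quad m_{j,l,r} \geq 0, \quad s_1+s_2+s_3=3, \quad \sum_{r=0}^{N_l}m_{j,l,r}=N_l+s_j.
\]
We may permute the indices $r$ for any fixed $(j,l)$, and we may permute the indices $j$. The only point fixed by all these symmetries is the one with all coordinates equal to one. Thus $Y$ is K\"ahler--Einstein by (KE1).

For $t \in \Z_{\geq 0}$ we have
\[
P_Y(t)=\sum_{s_1+s_2+s_3=3t}\ \prod_{j,l}\binom{N_lt+s_j+N_l}{N_l}.
\]
By \eqref{eq:convolution} we obtain an identity of polynomials in $t$,
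\[
\Bigl(\prod_lN_l!\Bigr)^3P_Y(t)=S_f\bigl(3t+\tfrac32\bigr), \qquad \text{where} \quad f(u)=\prod_l\prod_{r=1}^{N_l}\bigl(u+N_lt+r-\tfrac12\bigr).
\]
The average of the $k$ numbers $N_lt+r-\frac12$ is $(t+\frac12)\sum N_l^2/k$.

Write $\alpha=\pi(2\lambda+1)/3$ with $\lambda \geq 3$, and fix a multiple $N>\lambda$ of three. Using only factors $\PP^3$ and $\PP^N$, each an even number of times and in a suitable proportion, we can let $k$ tend to infinity so that $\sum N_l^2/k \to \lambda$. The canonical classes of the resulting manifolds $Y_k$ are divisible by three by \eqref{eq:canonical}. Proposition \ref{propositionlimit} applies along every convergent sequence of values of $t$. Hence the normalised polynomials $P_{Y_k}$ converge locally uniformly to
\[
\cos\bigl(3\pi(t+\tfrac12)\bigr)\cos\bigl(\pi(2\lambda+1)(t+\tfrac12)\bigr).
\]
It remains to replace $t$ by $t/3$.
\end{proof}

The functions $F_\alpha$ have only real zeros. We reach the rest of the plane by comparing a Hilbert polynomial with a translate.

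\begin{corollary} \label{corollarytwoterms}
Let $b \geq 2$ be an integer, let $\varepsilon=\pm1$, and let $U \subset \C$ be a non-empty open set. There exist a toric K\"ahler--Einstein Fano manifold $Z$ of dimension at least four with $-K_Z=3A$ and a point $t \in U$ such that
\[
Q_Z(t)=\varepsilon\,Q_Z(t-b).
\]
\end{corollary}

\begin{proof}
By Serre duality the equation is invariant under $t \mapsto b-3-t$. Thus we can suppose that $U$ contains a non-real point $t_0$ with $x:=\re t_0-\frac{b-3}{2}>0$. From $|\cos(p+iq)|^2=\cos^2p+\sinh^2q$ we get
\[
|F_\alpha(t_0-b)|^2-|F_\alpha(t_0)|^2=|\sin(\pi t_0)|^2\,\sin(2\alpha x)\sin(\alpha b).
\]
Fix a small $\eta>0$, so that $\sin(2\eta x)\sin(\eta b)>0$. By Dirichlet's approximation theorem there are integers $q \geq 2$ such that $2qx$ is arbitrarily close to an integer. For such a $q$ and $\alpha=\eta+2\pi q$, the right hand side above is positive. So Corollary \ref{corollarytoric} provides a manifold $Y=Y_k$ such that
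\[
R_1(t):=\frac{Q_Y(t)}{Q_Y(t-b)} \qquad \text{satisfies} \qquad 0<|R_1(t_0)|<1.
\]
On the other hand $x>0$ implies $|t_0+1|>|t_0+2-b|$ and $|t_0+2|>|t_0+1-b|$. Thus
\[
R_2(t):=\frac{Q_{\PP^2}(t)}{Q_{\PP^2}(t-b)}=\frac{(t+1)(t+2)}{(t+1-b)(t+2-b)} \qquad \text{satisfies} \qquad 1<|R_2(t_0)|<\infty.
\]

Choose logarithms of $R_1$ and $R_2$ on a small disc $\Delta \subset U$ around $t_0$. There is a real number $\rho>0$ such that $g=\log R_1+\rho\log R_2$ is purely imaginary at $t_0$. We claim that $g$ is not constant. Indeed $Q_Y(-1)=0$ by Kodaira vanishing, and $Q_Y(b-1)>0$ since ample divisors on toric manifolds have sections. So both $R_1$ and $R_2$ have a pole at $b-1$, and the rational function $g'$ has a negative residue there.

For every $m \geq 1$ choose $\theta_m \in i\R$ with $e^{m\theta_m}=\varepsilon$ and $|\theta_m-g(t_0)| \leq \pi/m$. The functions
\[
\log R_1+\frac{\lfloor m\rho\rfloor}{m}\log R_2-\theta_m
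\]
converge locally uniformly on $\Delta$ to $g-g(t_0)$. By Hurwitz's theorem they have a zero in $\Delta$ for $m \gg 0$. At this zero we have $R_1^mR_2^{\lfloor m\rho\rfloor}=\varepsilon$, so we can take $Z=Y^m\times(\PP^2)^{\lfloor m\rho\rfloor}$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of the first statement of Theorem \ref{theoremmain}]
Let $Z$ and $A$ be given by Corollary \ref{corollarytwoterms} for $b=2$ and $\varepsilon=-1$. An ample divisor on a toric manifold is very ample, so $|4A|$ has a smooth member. Let $p\colon X \to Z$ be the double cover branched along it. Then $X$ is smooth and $-K_X=p^*A$, so $X$ is Fano. The ramification divisor has class $2p^*A=-2K_X$. Thus (KE2) applies with $d=\beta=2$, and $X$ is K\"ahler--Einstein. Since $p_*\sO_X=\sO_Z\oplus\sO_Z(-2A)$, we have
\[
P_X(t)=Q_Z(t)+Q_Z(t-2),
\]
and this polynomial has a root in $U$.
\end{proof}

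\begin{remark*}
For real roots the double cover is not needed. Given an open interval, the function $F_\alpha$ changes sign on it as soon as $\alpha$ is large. So by Corollary \ref{corollarytoric} the real roots of the Hilbert polynomials of toric K\"ahler--Einstein Fano manifolds are dense in $\R$.
\end{remark*}

\begin{proof}[Proof of the second statement of Theorem \ref{theoremmain}]
Let $\mathcal C$ be the class of K\"ahler--Einstein Fano varieties $V$ of even dimension at least four that have Gorenstein terminal singularities and satisfy $\Cl(V)_\Q \simeq \Q$. The last condition says that $V$ is $\Q$-factorial of Picard number one.

\emph{Step 1. Symmetric powers.} Let $V \in \mathcal C$ be of dimension $n$, and let $V' \to V$ be a resolution. The symmetric group acts on $V^m$ and on $(V')^m$. At a fixed point in $(V')^m$, a cycle of length $l$ contributes $n(l-1)/2$ to the age, so every non-trivial permutation has age at least two. Since $n$ is even, a permutation acts on $\omega_{V^m}=\omega_V^{\boxtimes m}$ by permuting the factors without sign. Hence it acts trivially on the fibres at its fixed points, and Lemma \ref{lemmaquotient} applies. As $h^1(V',\sO_{V'})=0$, the group $\Cl(V^m)_\Q$ is spanned by the $m$ pull-backs of $K_V$, so its invariant part has rank one. Thus $\Sym^mV \in \mathcal C$. Its pluri-anticanonical sections are $\Sym^mH^0(V,-tK_V)$, so
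\begin{equation} \label{eq:sym}
P_{\Sym^mV}=\frac{1}{m!}\,P_V(P_V+1)\cdots(P_V+m-1).
\end{equation}
It is therefore sufficient to find $V \in \mathcal C$ such that $P_V$ takes a non-positive integer value on $U$.

\emph{Step 2. A sequence in $\mathcal C$.} Consider the manifold $Y$ from \eqref{eq:bundle} for $B=(\PP^1)^k$. The class $\xi$ defines a birational morphism $\phi\colon Y \to J_k$ onto the join of three copies of the Segre embedding of $B$. This join is a normal toric variety of dimension $3k+2$. The fibres of $\phi$ are points or products of copies of $B$, and the exceptional locus consists of three divisors $D_j \in |\xi-L_j|$. By \eqref{eq:canonical} we have
\[
K_Y=-6\xi+D_1+D_2+D_3.
\]
So $J_k$ is a Fano variety with Gorenstein terminal singularities and $\omega_{J_k}=\sO(-6)$. Its anticanonical polytope is given by $m_{j,l,r} \geq 0$, $m_{j,l,0}+m_{j,l,1}=s_j$ and $s_1+s_2+s_3=6$. The symmetries used for $Y$ again fix a single point, so $J_k$ is K\"ahler--Einstein by (KE1). By \eqref{eq:convolution} we have
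\[
P_{J_k}(t)=\sum_{s_1+s_2+s_3=6t}\ \prod_j(s_j+1)^k=S_f\bigl(6t+\tfrac32\bigr), \qquad \text{where} \quad f=\bigl(u+\tfrac12\bigr)^k.
\]
Thus Proposition \ref{propositionlimit} gives, for even $k$ and locally uniformly in $t$,
\begin{equation} \label{eq:join}
\frac{P_{J_k}(t)}{C_k} \longrightarrow F(t):=\sin(6\pi t)\sin(2\pi t).
\end{equation}

Now let $k=2^a \geq 4$, and let $\Gamma=(\Z/2\Z)^a$ permute the $k$ factors of $B$ simply transitively. It acts on $L$ by permuting the tensor factors, and hence diagonally on $Y$ and $J_k$. An element $\gamma \neq 1$ is a product of $k/2$ disjoint transpositions. It acts trivially on the fibre of $L$ at each of its fixed points in $B$. So its fixed locus in $Y$ is the full preimage of its fixed locus in $B^3$, and there it acts trivially on the fibres of $\xi$. On the tangent spaces at these points it has the eigenvalue $-1$ with multiplicity $3k/2$. Thus its age is $3k/4>1$ and its determinant is one.

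The natural linearisations of $\omega_{J_k}$ and $\sO(-6)$ differ by a character of $\Gamma$. Evaluating at a fixed point of $\gamma$ outside the $D_j$, we see that this character is trivial. Every fixed point of $\gamma$ in $J_k$ lifts to a fixed point in $Y$, since an automorphism of a product of projective lines always has a fixed point. Thus $\gamma$ acts trivially on the fibres of $\omega_{J_k}$ at its fixed points, and Lemma \ref{lemmaquotient} applies to $V_k=J_k/\Gamma$. The space $\Cl(Y)_\Q^\Gamma$ is spanned by $\xi,D_1,D_2,D_3$, so $\Cl(J_k)_\Q^\Gamma$ has rank one. Hence $V_k \in \mathcal C$.

The trace of $\gamma \neq 1$ on $H^0(B,sL)=(\C^{s+1})^{\otimes k}$ is $(s+1)^{k/2}$. Averaging the traces we get
\[
P_{V_k}=\frac1k\bigl(P_{J_k}+(k-1)P_{J_{k/2}}\bigr).
\]
Since $\log|C_k|=3k\log k+O(k)$, we have $kC_{k/2}/C_k \to 0$ and $|C_k|/k \to \infty$. By \eqref{eq:join} we obtain $kP_{V_k}/C_k \to F$ locally uniformly.

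\emph{Step 3. Conclusion.} The set $F(U)$ is open. So there are an even integer $m \geq 2$ and a point $t_1 \in U$ such that $F(t_1)^m$ is a negative real number. Set
\[
W_k=\Sym^mV_k \in \mathcal C, \qquad d_k=\frac{(C_k/k)^m}{m!}, \qquad j_k=\lfloor -d_kF(t_1)^m\rfloor \geq 0.
\]
Then $d_k \to +\infty$, and by \eqref{eq:sym}
\[
\frac{P_{W_k}+j_k}{d_k} \longrightarrow F^m-F(t_1)^m
\]
locally uniformly. The limit is not constant and vanishes at $t_1$. By Hurwitz's theorem $P_{W_k}$ takes the value $-j_k$ on $U$ for $k \gg 0$. By Step 1 we can take $X=\Sym^{j_k+1}W_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollarymain}]
Apply Corollary \ref{corollarytwoterms} with $b=4$ and $\varepsilon=1$, and let $D \in |4A|$ be smooth. Then $K_D=A|_D$ is ample, and $\chi(D,tK_D)=Q_Z(t)-Q_Z(t-4)$ has a root in $U$.

For the second statement apply Corollary \ref{corollarytwoterms} with $b=3$ and $\varepsilon=1$ to the open set $3U$, and let $D \in |3A|=|-K_Z|$ be smooth. Then $\chi(D,-tK_Z|_D)=Q_Z(3t)-Q_Z(3t-3)$ has a root in $U$.
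\end{proof}

\begin{proof}[Proof of Proposition \ref{propositionmain}]
Let $d=(-K_X)^n$. For $n=1,2,3$ the relations \eqref{eq:serre} and the leading coefficient $d/n!$ determine $P_X$. It equals
\[
2t+1, \qquad 1+\frac d2\,t(t+1), \qquad (2t+1)\Bigl(1+\frac{d}{12}\,t(t+1)\Bigr)
\]
respectively. At every root, $t(t+1)$ is a negative real number. Thus every root lies in the interval $(-1,0)$ or on the line $\re t=-\frac12$.

Taking a product with a projective space only adds roots. So it remains to give a terminal example of dimension $4$ and a smooth toric example of dimension $17$.

The quaternion group $G$ of order eight acts on $\mathbb H \otimes_\R \C=\C^4$ by left multiplication. In the standard basis it acts by signed permutation matrices, so the action extends to $V=(\PP^1)^4$. The element $-1$ has sixteen isolated fixed points, where its differential is $-\mathrm{id}$. Every other element $g \neq 1$ has square $-1$ and exchanges the four factors in pairs. So its fixed points are isolated, with eigenvalues $i,-i,i,-i$. In all cases the age is two and the determinant is one, so Lemma \ref{lemmaquotient} applies to $X=V/G$. By the holomorphic Lefschetz formula the trace of $g \neq 1$ on $H^0(V,-tK_V)$ does not depend on $t \geq 0$, so it equals one. Thus
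\[
P_X(t)=\frac{(2t+1)^4+7}{8}.
\]
Every root satisfies $|\re(2t+1)|=(7/4)^{1/4}>1$, so none of them lies in the strip.

Finally let $B=(\PP^1)^8$, and let $X=\PP(L_1\oplus L_2) \to B^2$ with $L_1,L_2$ as in \eqref{eq:bundle}. Then $-K_X=2\xi+L_1+L_2$. As in the proof of Corollary \ref{corollarytoric}, we see that $X$ is a toric K\"ahler--Einstein Fano manifold. It has dimension $17$, and for $t \in \Z_{\geq 0}$
\[
P_X(t)=\sum_{s=-t}^{t}\bigl((2t+1)^2-s^2\bigr)^8.
\]
For $j \geq 1$ the polynomial $\sum_{s=-t}^ts^{2j}$ vanishes at $t=0$, and its linear coefficient is twice the Bernoulli number $B_{2j}=(-1)^{j-1}|B_{2j}|$. Hence
\[
P_X'(0)=34-2\sum_{j=1}^8\binom8j|B_{2j}|.
\]
The last three terms of the sum are $28\cdot\frac{691}{2730}$, $8\cdot\frac76$ and $\frac{3617}{510}$. Each of them exceeds $7$, so $P_X'(0)<0$. Since $P_X(0)=1$, we have $P_X'(0)=-\sum 1/z$, where $z$ runs over the roots. Thus some root has positive real part.
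\end{proof}

\begin{remark*}
The quaternion group permutes the four factors transitively, so the fourfold $(\PP^1)^4/G$ is $\Q$-factorial of Picard number one. Its singularities are isolated, and its orbifold Chern numbers $c_1^4=48$ and $c_1^2c_2=24$ satisfy Yau's inequality $2c_1^4 \leq 5c_1^2c_2$.
\end{remark*}

\end{document}
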